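# Islanding Exponents for Two-Species Nucleation under Chemical Vapor Deposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The islanding exponent measured in chemical vapor deposition (CVD) of Si on Si(111) exceeds unity, which standard nucleation theory does not allow. Khor and Das Sarma attributed this to a slow precursor that decays into a fast monomer, and derived from rate equations the exponent $i/2$, where $i$ is the critical size. We determine the island density of a stochastic lattice version of their model up to logarithmic factors, with no mean-field assumption. The result holds for every $i$, for point or compact islands, and for any precursor mobility up to that of the monomer. Subcritical clusters are taken to be unbound. We find the exact condition under which $i/2$ is correct. For immobile precursors and $i\ge3$ it is never correct. The exponent instead passes through a sequence of plateaus that starts at $i/(\lceil i/2\rceil+1)$ and ends at $i-1$. On the steep plateaus we also obtain the exact amplitude for point islands. For $i=5$ the classical exponent and the first plateau are $5/7$ and $5/4$, close to the values measured for molecular beam epitaxy and CVD.

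## I. INTRODUCTION

In molecular beam epitaxy (MBE), rate equation theory (RET) relates the island density $N$ to the deposition rate $R$ by [1]

$$N\propto R^{\eta},\qquad \eta=\frac{i}{i+2}<1, \tag{1}$$

where $i$ is the size of the largest unstable cluster. For Si on Si(111), Andersohn *et al.* [2] found $\eta\approx0.7$ in MBE, but $\eta\approx1.1$–$1.25$ in CVD from disilane. Kandel [3] proposed that island edge barriers raise the exponent to $2i/(i+3)$. Venables and Brune [4] pointed out that such barriers also prolong the transient stage.

Khor and Das Sarma [5] offered a chemical explanation. Disilane leaves a nearly immobile precursor, SiH$_2$, which decays after a time $\tau$ into a mobile monomer, SiH. They applied Walton's equilibrium relation [6] to the combined density of the two species and obtained

$$N\propto (R\tau)^{i/2}. \tag{2}$$

Equation (2) allows $\eta>1$, but it overshoots the data. Their Monte Carlo simulations with $i=3$ gave $0.9$ rather than $1.5$. The MBE estimate $i=5$–$7$ would give a CVD exponent of $2.5$–$3.5$.

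Precursor kinetics has also been studied in Refs. [7, 8]. The closest later work is that of Morales-Cifuentes, Einstein and Pimpinelli [9] on ballistic "hot" precursors. They found a nonmonotonic effective exponent, with plateaus that include $i/(i+1)$, $i/2$ and $i$. Their theory also rests on a Walton relation for the total density. Rate equations for nuclei of mixed composition are reviewed in Ref. [10]. Georgiou and Wade [11] analyzed a one-species particle model rigorously on an interval.

Here we work directly with the two-species particle system. We show that the Walton relation can fail exactly where Eq. (2) predicts $\eta>1$, because fast monomers consume groups of precursors more quickly than such groups form. A similar limitation by supply is known in second-layer nucleation [12, 13]. Our proof builds on the familiar scaling argument that nucleation continues until each capture area contains about one island [14].

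We obtain:

1. the island density in all regimes, with upper and lower bounds that match up to logarithms;
2. the exact range of validity of Eq. (2);
3. the complete sequence of exponents for immobile precursors;
4. the exact amplitude for point islands when nucleation is limited by the supply of immobile precursors.

Section II defines the model and Section III states the results. Section IV compares them with published data. The proofs are in Appendices A and B.

## II. TWO-SPECIES LATTICE MODEL

The substrate is an $M\times M$ periodic square lattice, initially empty. Precursors land at rate $R$ per site. A precursor hops to a random neighbor at total rate $D_2\ge0$ and turns into a monomer at rate $1/\tau$. A monomer hops at total rate $D_1\ge D_2$. There is no evaporation.

Particles move independently until they are absorbed. When $i+1$ free particles of either species occupy one site, they are absorbed and that site starts a new island. Smaller groups have no binding energy, a standard benchmark choice [15]. A free particle on an island site is absorbed at once by that island.

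Islands may gain sites by any rule that does not anticipate the future, and they never lose sites. We require only that an island of $\sigma$ particles lie within distance $b\sqrt\sigma+b_0$ of its nucleation site. All distances are in the maximum norm. This covers point islands ($b=b_0=0$) and compact two- or three-dimensional islands.

We fix a dose $\theta\in(0,1]$ with $4b^2\theta<1$. The island density $N$ is the expected number of nucleation events per site up to time $\theta/R$. Islands that later touch are counted separately.

The model has three dimensionless parameters,

$$p=R\tau,\qquad K=D_1\tau,\qquad G=\max(1,D_2\tau). \tag{3}$$

We take $K$ large and $p$ small. More precisely, for a fixed $\delta\in(0,1]$ we assume

$$K^{-1/\delta}\le p\le K^{-\delta},\qquad 1\le G\le K,\qquad M\ge K^{1+1/\delta}. \tag{4}$$

Positive constants $c,C$ depend only on $i,\theta,b,b_0,\delta$ and may change from line to line.

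## III. RESULTS

We first give a heuristic guide, which the proofs do not use. Equation (2) was derived for $1/K\ll N\ll 1/G$. In this range the precursor density is $p$ and the monomer density is $n\approx p/(KN)$.

Consider nuclei made of $m$ monomers and $k=i+1-m$ precursors. RET assigns them the formation rate $Kp^kn^m/\tau$. Equating this to $RN$ gives $N=A_m$ below. However, groups of $k$ precursors form only at the rate $Gp^k/\tau$, so this channel cannot produce a density above $B_m$. The two scales are

$$A_m=\left(p^iK^{1-m}\right)^{1/(m+1)},\qquad B_m=G\,p^{\,i-m}. \tag{5}$$

Equation (2) is $N=A_1$.

**Theorem 1.** *Define*

$$
N_*=\begin{cases}
(p/K)^{i/(i+2)}, & p\le K^{-2/i},\\[2pt]
\displaystyle\max_{1\le m\le i}\ \min(A_m,B_m), & K^{-2/i}\le p\le G^{-2/i},\\[2pt]
(p/G)^{i/(i+2)}, & p\ge G^{-2/i}.
\end{cases} \tag{6}
$$

*Under the conditions (4), for every $i\ge1$ and all sufficiently large $K$,*

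$$c\,(\ln K)^{-3}N_*\le N\le(\ln K)^{C}N_* . \tag{7}$$

The proof is in Appendix A. The two outer regimes are Eq. (1), for monomers and for precursors respectively. We call the middle regime the anomalous window.

To read off exponents, write

$$A_m=K^{-1}\left(Kp^{i/2}\right)^{2/(m+1)}. \tag{8}$$

Inside the window, $A_m$ strictly decreases with $m$ and $B_m$ strictly increases. Hence

$$N_*=A_m\ \text{ if }B_{m-1}\le A_m\le B_m,\qquad N_*=B_m\ \text{ if }A_{m+1}\le B_m\le A_m. \tag{9}$$

By Eq. (7), the slope of $\ln N$ against $\ln R$ agrees with that of $\ln N_*$ as $K\to\infty$, when measured between two rates whose ratio is a fixed power of $K$. This is what we mean by $\eta$. It equals $i/(m+1)$ in the first case of Eq. (9) and $i-m$ in the second.

**Corollary 1.** *Throughout the window $N_*\le p^{i/2}$, with equality at both ends. In the interior, equality holds if and only if*

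$$G\ge p^{\,1-i/2}. \tag{10}$$

*Proof.* We have $N_*\le A_1=p^{i/2}$. In the interior $A_m<A_1$ for $m\ge2$, so equality is equivalent to $B_1\ge A_1$, which is Eq. (10). At the lower end all $A_m$ equal $1/K$, and $B_i\ge 1$. At the upper end $G=p^{-i/2}$, so Eq. (10) holds. ∎

Thus $i/2$ is the average slope across the whole window. It is also the local slope when $i\le2$, or when the precursor is mobile enough. For $G=1$ and $i\ge3$, Eq. (2) overestimates $N$ by a power of $K$ at every interior point $p=K^{-a}$.

**Corollary 2.** *Let $G=1$, $p=K^{-a}$ and $m_0=\lceil i/2\rceil$. As $R$ increases, $\eta$ changes at $a=2/i$ from $i/(i+2)$ to*

$$\eta_{\rm CVD}=\frac{i}{\lceil i/2\rceil+1}. \tag{11}$$

*Then, for $m=m_0-1,\dots,1$ in turn, $\eta=i-m$ on the interval*

$$\frac{m-1}{m(i-m-1)}<a<\frac{m}{(m+1)(i-m-1)+1}. \tag{12}$$

*Between the intervals for $m$ and $m-1$, $\eta=i/(m+1)$.*

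*Proof.* At $a=2/i$ all $A_m$ equal $1/K$, and $B_m\ge1/K$ exactly when $m\ge m_0$. For $m\le i-1$ we have $i-m\ge i/(m+1)$, so $B_m/A_m$ does not decrease with $p$. Also $B_i=1\ge A_i$. Hence $B_{m_0}\ge A_{m_0}$ throughout the window.

Each $B_m$ with $1\le m<m_0$ starts below $A_{m+1}$. It crosses $A_{m+1}$ and then $A_m$, once each, at the two endpoints in Eq. (12). Equation (9) gives the claim. ∎

**Table I.** Exponents for immobile precursors, in order of increasing $R$.

| $i$ | successive values of $\eta$ | values of $a$ at the changes |
|---|---|---|
| 1 | 1/3, 1/2 | 2 |
| 2 | 1/2, 1 | 1 |
| 3 | 3/5, 1, 2 | 2/3, 1/3 |
| 4 | 2/3, 4/3, 3 | 1/2, 1/5 |
| 5 | 5/7, 5/4, 3, 5/3, 4 | 2/5, 2/7, 1/4, 1/7 |
| 6 | 3/4, 3/2, 4, 2, 5 | 1/3, 1/5, 1/6, 1/9 |

On the supply-limited plateaus (12) the logarithms can be removed altogether.

**Theorem 2.** *Take point islands, $D_2=0$ and $1\le m<i/2$. Let $p=K^{-a}$ with $a$ fixed in the interval (12). Then, as $K\to\infty$,*

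$$N=(1+o(1))\,\frac{\theta\,(R\tau)^{i-m}}{(i-m)!}. \tag{13}$$

The proof is in Appendix B. On these plateaus the island density is linear in the dose and independent of the monomer mobility.

## IV. DISCUSSION AND CONCLUSION

The reason Eq. (2) can fail is simple. A site is visited by about $Kn=p/N$ monomers per precursor lifetime. If $N=p^{i/2}$ and $i>2$, this number is large. A group of $i$ immobile precursors is then captured long before it would decay, and its density falls far below the equilibrium value. Equation (10) says that precursor hopping restores equilibrium when it is at least as fast as capture.

The simulations of Ref. [5] used $i=3$, a temperature of 780 K, and hopping barriers of 1 eV and 2 eV. Reading the quoted decay rate as $730\ {\rm s}^{-1}$, we get $K\approx1.5\times10^4$ and $G=1$. Table I then places the plateau $\eta=1$ at $1.2\lesssim R\lesssim29$ monolayers per second. This covers most of the simulated range, $0.3\le R\le32$, and the slope below it is $3/5$. The reported exponent $0.9$ fits this pattern, whereas Eq. (2) gives $1.5$.

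For Si(111), the MBE exponent $0.7$ is matched by $i=5$, which gives $5/7$. With the same $i$, Eq. (11) gives $5/4$, against the measured $1.1$–$1.25$. For odd $i$, Eq. (11) happens to equal Kandel's $2i/(i+3)$, so this one number cannot distinguish the two mechanisms. The precursor model further predicts a steeper plateau at higher flux, with $\eta=3$ for $i=5$.

These comparisons are suggestive only. The simulations and the real surface have bound subcritical clusters and site blocking, and hydrogen may change $i$. We expect fixed bond energies to shift the plateaus without changing their slopes, but we have not proved this. Our theorems also concern a fixed dose, so they do not address the saturation density of three-dimensional islands.

Within the model the exponent is now determined in every regime. A slow precursor does produce $\eta>1$, as Khor and Das Sarma proposed. Its value is given by Eq. (6), which reduces to their law exactly under the condition (10).

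## APPENDIX A: BOUNDS ON THE ISLAND DENSITY

### 1. Preliminaries

Set $\tau=1$, $t_f=\theta/p$ and $\Lambda=\lceil\ln K\rceil$. The process may be run beyond $t_f$. Let $Q_x(\ell)$ be the box of sites within distance $\ell$ of $x$.

Give every deposited particle a complete trajectory that ignores absorption, and call it a *ghost*. The ghosts form a Poisson process of independent trajectories. A real particle follows its ghost until it is absorbed. We use the following observation.

> **(O)** Suppose $i+1$ ghosts meet at one site at time $t$, and all have stayed in a box $Q$ since landing. Then $Q$ contains an island site at time $t$.

Indeed, otherwise none of them has been absorbed, and they nucleate.

Let $P_u(z)$ be the kernel of the rate-one simple random walk on $\mathbb Z^2$. We use three standard consequences of the local limit theorem and the invariance principle [16], valid for $\ell\ge1$.

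- **(R1)** $P_u(z)\le C/(1+u)$.
- **(R2)** A walk started in $Q_x(\ell/2)$ stays in $Q_x(\ell)$ for a time $2\ell^2$ with probability at least $c$.
- **(R3)** A walk visits any given site within distance $\ell$ of its start by time $\ell^2$ with probability at least $c/\ln(2+\ell)$.

We also use the Mecke formula [17]: the expected sum over ordered tuples of distinct Poisson points is the integral against the product of the intensities.

For an area $s\ge1$ and a time $T\in[1/K,t_f]$, define lifetimes and densities by

$$\lambda=\min(1,T,s/G),\qquad \mu=\min(T,s/K),\qquad q=p\lambda,\qquad n=q\mu. \tag{A1}$$

Then $\lambda,\mu\ge1/K$ and $q,n\le1$. For $0\le m\le i+1$ and $k=i+1-m$, put

$$W_m(s,T)=\min\left\{KTq^kn^m,\ (1+GT)q^k,\ Tr_m\right\},\qquad W=\max_mW_m, \tag{A2}$$

where $r_0=p$ and $r_m=q$ for $m\ge1$. These functions are continuous and nondecreasing in both arguments.

### 2. Boxes acquire islands

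**Lemma 1.** *Suppose $s\le KT$ and $sW(s,T)\ge1$. Then any given box $Q=Q_x(\sqrt s)$ contains an island site at time $3\Lambda^3T$ with probability at least $1-e^{-c\Lambda^2}$.*

*Proof.* Choose $m$ with $sW_m\ge1$. Give each ghost one of $i+1$ colors, independently and uniformly. For $y\in Q'=Q_x(\sqrt s/2)$ and $t\in[2T,3T]$, let $\xi_j(y,t)$ count the ghosts of color $j$ that are at $y$, have never left $Q$, and satisfy the following:

- for $j\le k$, the ghost is a precursor of age at most $\lambda$;
- for $j>k$, it is a monomer that spent at most $\lambda$ as a precursor and at most $\mu$ as a monomer.

All these ghosts landed during $[0,3T]$.

Let $S_y(w)$ be the probability that a rate-one walk from $y$ stays in $Q$ for a time $w$. By time reversal, the mean $\rho_j(y)$ of $\xi_j(y,t)$ in the two cases is

$$\frac p{i+1}\int_0^\lambda e^{-u}S_y(D_2u)\,du,\qquad \frac p{i+1}\int_0^\lambda\!\!\int_0^\mu e^{-u}S_y(D_2u+Kv)\,dv\,du .$$

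Put $\bar\rho_j=q$ for $j\le k$ and $\bar\rho_j=n$ for $j>k$. Since $D_2\lambda\le s$ and $K\mu=s$, (R2) gives $c\bar\rho_j\le\rho_j(y)\le\bar\rho_j$. The colors are independent, so

$$Z=\int_{2T}^{3T}\sum_{y\in Q'}\prod_j\xi_j(y,t)\,dt\qquad\text{satisfies}\qquad \mathbb EZ\ge c\,sTq^kn^m. \tag{A3}$$

The Poisson and Markov properties give, for $u>0$,

$$\mathbb E\,\xi_j(y,t)\xi_j(y',t+u)\le\rho_j(y)\left[\rho_j(y')+g_j(u,y'-y)\right].$$

Here $g_j(u,z)=\mathbf 1_{u\le\lambda}P_{D_2u}(z)$ for $j\le k$, and $g_j(u,z)=\mathbf 1_{u\le\mu}P_{Ku}(z)$ for $j>k$. Expanding the product over colors yields

$$\mathbb EZ^2\le(\mathbb EZ)^2+2\,\mathbb EZ\sum_{S\ne\emptyset}I_S,\qquad I_S=\prod_{j\notin S}\bar\rho_j\int_0^\infty\sum_z\prod_{j\in S}g_j(u,z)\,du, \tag{A4}$$

where $S$ runs over sets of colors.

For $|S|\ge2$, bound one kernel by (R1), sum a second over $z$, and bound the others by one. For $|S|=1$, sum the single kernel over $z$. This gives four cases.

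| $S$ | upper bound on $I_S$ | lower bound on $\mathbb EZ/I_S$ |
|---|---|---|
| two or more colors, including a monomer color | $C\Lambda/K$ | $c\,sKTq^kn^m/\Lambda$ |
| two or more colors, all precursor | $C\Lambda n^m\min(T,1/G)$ | $c\,s(1+GT)q^k/\Lambda$ |
| one precursor color | $\lambda q^{k-1}n^m$ | $c\,sTp$ |
| one monomer color | $\mu q^kn^{m-1}$ | $c\,sTq$ |

In every case $\mathbb EZ/I_S\ge c\,sW_m/\Lambda\ge c/\Lambda$. By the Cauchy–Schwarz inequality,

$$\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge c/\Lambda .$$

Repeat the construction in $\Lambda^3$ consecutive time blocks of length $3T$. Different blocks use disjoint sets of ghosts and are independent. All of them fail with probability at most $(1-c/\Lambda)^{\Lambda^3}\le e^{-c\Lambda^2}$. If one succeeds, (O) applies. ∎

### 3. Islands suppress further nucleation

**Lemma 2.** *Suppose that either $s\ge KT$ or $sW(s,T)\ge1$, and put $t_0=3\Lambda^3T$. The expected number per site of nucleation events during $(3t_0,6t_0]$ that involve exactly $m$ monomers is at most*

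$$\Lambda^CW_m(s,T)+e^{-c\Lambda^2}.$$

*If $s\ge KT$, the same bound holds for $[0,6t_0]$.*

*Proof.* Call a ghost *young* if it has so far spent at most $\lambda'=18\Lambda^3\lambda$ as a precursor and at most $\mu'=18\Lambda^3\mu$ as a monomer.

*Step 1: almost all free particles are young.* If $\lambda=T$ or $\mu=T$, the corresponding age restriction holds automatically up to time $6t_0$. If $\lambda=1$, the expected number per site of precursors that violate it is at most $6pt_0e^{-18\Lambda^3}$. These remarks settle the case $s\ge KT$ on all of $[0,6t_0]$.

Now let $s<KT$. It remains to treat monomers, for which $\mu=s/K$, and precursors when $\lambda=s/G<\min(1,T)$. In the latter case $D_2=G$. Write $D$ for the relevant hopping rate, $K$ or $G$.

Let $\mathcal B$ be the set of sites $x$ for which $Q_x(\sqrt s)$ has no island site at time $t_0$. Lemma 1 gives $\mathbb E|\mathcal B|\le M^2e^{-c\Lambda^2}$.

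Fix a time $u\ge t_0$ and condition on the history up to $u$. Follow a free particle of the relevant species through $\Lambda^3$ intervals of length $s/D$. Whenever it begins an interval outside $\mathcal B$, its walk hits an island during that interval with probability at least $c/\Lambda$, by (R3).

Each site holds at most $i$ free particles, and the walk kernel is doubly stochastic. So the expected number of these walks lying in $\mathcal B$ at the start of a given interval is at most $i|\mathcal B|$. The expected number per site of particles that remain free, and of the same species, through all the intervals is therefore at most

$$i(1-c/\Lambda)^{\Lambda^3}+i\Lambda^3\,\mathbb E|\mathcal B|/M^2\le e^{-c\Lambda^2}.$$

Sum this over a grid of times $u\in[t_0,6t_0]$ with spacing $\Lambda^3s/D$. The grid has at most $K^C$ points. Apart from an expected $e^{-c\Lambda^2}$ exceptions per site, no particle stays free in that species for a time $2\Lambda^3s/D\le t_0$ within $[t_0,6t_0]$.

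A nonexceptional particle that is free at a time in $(3t_0,6t_0]$ has thus been a monomer for less than $2\Lambda^3\mu$. Its precursor stage therefore extended past $2t_0$, so the precursor bound applies as well, and the particle is young. Each exceptional particle takes part in at most one nucleation event. Together they contribute at most $e^{-c\Lambda^2}$.

*Step 2: nucleation by young particles.* We count ghosts only, so no conditioning on the islands is needed.

At any time, the mean numbers of young precursors and young monomers on a site are at most $q'=p\lambda'$ and $n'=q'\mu'$. Young precursors enter a site at rate at most $p+Gq'$, by landing or hopping. Young monomers enter at rate at most $q'+Kn'$, by conversion or hopping.

If $k$ young precursors and $m$ young monomers coincide at a site during the time window, then either all are present at its start, or one enters while the others are present. By the Mecke formula, this has probability at most

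$$q'^kn'^m+6t_0\left[k(p+Gq')q'^{k-1}n'^m+m(q'+Kn')q'^kn'^{m-1}\right]\le\Lambda^CKTq^kn^m .$$

Here we used $p\le Kq$, $q\le Kn$, $G\le K$ and $KT\ge1$.

Applying the same estimate to the $k$ precursors alone gives

$$q'^k+6t_0k(p+Gq')q'^{k-1}\le\Lambda^C(1+GT)q^k,$$

because $Tp/q=T/\lambda\le1+GT$. Each site nucleates at most once, so both probabilities bound the expected number of events there.

Finally, every event uses up a deposited particle. For $m\ge1$ it uses up a particle that converted while young. The expected numbers of such particles per site are at most $6t_0p$ and $6t_0q'$. This gives the bound $\Lambda^CTr_m$. The minimum of the three bounds is at most $\Lambda^CW_m$. ∎

### 4. The self-consistent scale

**Lemma 3.** *Let $s_*=1/N_*$. Then $s_*\le K^{1-c}t_f$ and $cN_*\le W(s_*,t_f)\le CN_*$.*

*Proof.* In the first regime of Eq. (6), $s_*p/K=(p/K)^{2/(i+2)}$. In the other two, $s_*\le K$, as shown below. This gives the first claim.

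For $G\le s\le Kt_f$ and $T=t_f$ we have $q=p$ and $n=ps/K$. Up to constant factors,

$$W_m(s,t_f)\asymp\min\left\{A_m(A_ms)^m,\ B_m,\ 1\right\}. \tag{A5}$$

We claim that in the first two regimes $s_*\ge G$ and

$$N_*=\max_{0\le m\le i+1}\min(A_m,B_m). \tag{A6}$$

In the first regime, Eq. (8) shows that $A_m$ is nondecreasing in $m$. Also $N_*=A_{i+1}\le1/K$ and $B_{i+1}\ge1$, so the claim holds.

In the second regime $A_m$ is nonincreasing, and $B_i\ge1$. Hence $1/K\le A_i\le N_*\le A_1\le1/G$. The term $m=i+1$ in Eq. (A6) is dominated by $m=i$. The term $m=0$ is dominated by $m=1$, since $B_0=GA_1^2\le A_1$ and $B_0\le B_1$. The claim again holds.

Now put $s=s_*$ in Eq. (A5). For each $m$, either $A_m\le N_*$ or $B_m\le N_*$, so $W_m\le CN_*$. For the maximizing $m$ both are at least $N_*$, so $W_m\ge cN_*$.

In the third regime $s_*\le G$, so $q=ps_*/G$ and $n=qs_*/K\le q$. Since $Gq^{i+1}/p=N_*$, we get $W_0\asymp N_*$. For $m\ge1$,

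$$Kq^kn^m\le Knq^i=s_*q^{i+1}\le Gq^{i+1},$$

so $W_m\le CN_*$. ∎

### 5. Proof of Theorem 1

*Upper bound.* Take $T=2^j/K$ for $j=0,1,\dots$, stopping as soon as $18\Lambda^3T\ge t_f$. There are at most $C\Lambda$ such values.

For each, let $s(T)$ be the least $s\in[1,KT]$ with $sW(s,T)\ge1$. If there is none, let $s(T)=KT$. Lemma 2 applies to each pair $(s(T),T)$. Its time windows cover $[0,t_f]$, because $s(T)=KT$ for $j=0$.

Let $s'\ge1$ be arbitrary. If $s(T)\le s'$, monotonicity gives $W_m(s(T),T)\le W_m(s',t_f)$. If $s(T)>s'$, minimality and continuity give $W_m(s(T),T)\le1/s(T)\le1/s'$.

Summing over the windows, the density $N^{(m)}$ of islands nucleated with exactly $m$ monomers satisfies

$$N^{(m)}\le\Lambda^C\max\left\{1/s',\ W_m(s',t_f)\right\}+e^{-c\Lambda^2}. \tag{A7}$$

Take $s'=s_*$, apply Lemma 3 and sum over $m$. The last term is negligible because $N_*\ge K^{-C}$.

*Lower bound.* Take $T=t_f/(3\Lambda^3)$ and $s=C_1\Lambda^3s_*$. For large $K$ we have $T\ge1$ and, by Lemma 3, $s\le KT$. At area $s_*$ the lifetimes (A1) are the same for $T$ and for $t_f$. Hence

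$$W(s,T)\ge W(s_*,T)\ge W(s_*,t_f)/(3\Lambda^3)\ge cN_*/\Lambda^3 .$$

For a large enough constant $C_1$ this gives $sW(s,T)\ge1$. By Lemma 1, the expected fraction of sites within distance $\sqrt s$ of an island at time $t_f$ is $1-o(1)$.

An island of $\sigma$ particles accounts for at most $(2\sqrt s+1+2b_0+2b\sqrt\sigma)^2$ such sites. The expected total number of particles in islands is at most $\theta M^2$. Minkowski's inequality, applied to the expected sum over islands, gives

$$1-o(1)\le(2\sqrt s+1+2b_0)\sqrt N+2b\sqrt\theta .$$

Since $2b\sqrt\theta<1$, we conclude that $N\ge c/s\ge c\Lambda^{-3}N_*$. ∎

## APPENDIX B: AMPLITUDE IN THE SUPPLY-LIMITED REGIMES

We prove Theorem 2. Here $G=1$, $k=i+1-m\ge2$ and $N_*=B_m=p^{k-1}$. On the interval (12), both $A_{m+1}/B_m$ and $B_m/A_m$ are negative powers of $K$.

*Upper bound.* A nucleus with at least $k$ precursors requires a precursor to land on a site that already holds $k-1$ ghost precursors. The expected number of such groups per site is at most

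$$pt_f\,\frac{p^{k-1}}{(k-1)!}=\frac{\theta\,p^{k-1}}{(k-1)!}. \tag{B1}$$

Every other nucleus contains $m'>m$ monomers. Use Eqs. (A5) and (A7) with $s'=1/A_{m+1}$. Since $A_{m'}\le A_{m+1}$, these nuclei contribute at most $\Lambda^CA_{m+1}=o(B_m)$.

*Lower bound.* Put $s=K^{-\gamma}s_*$ and $n=ps/K$. We have

$$K(ps_*/K)^m=(A_m/B_m)^{m+1}.$$

We can therefore fix $\gamma>0$ so small that $s$ and $Kn^m$ are both positive powers of $K$. Fix a small $\varepsilon>0$ and let $Q=Q_x(\sqrt s)$. Mark each ghost independently with probability $\varepsilon$.

Divide $[0,t_f]$ into blocks of length $L=1/\varepsilon$, discarding the first block and any incomplete one. Consider a block and a site $y\in Q_x((1-\varepsilon)\sqrt s)$. Call this pair *good* if exactly $k$ unmarked ghosts land at $y$ during the block, and all $k$ are precursors together for a time $\varepsilon$ within it.

With $p'=(1-\varepsilon)p$, the probability that a pair is good is

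$$e^{-p'L}\frac{p'^k}{(k-1)!}\,e^{-k\varepsilon}\int_0^{L-\varepsilon}(1-e^{-t})^{k-1}dt\ \ge\ (1-C\varepsilon)\frac{Lp^k}{(k-1)!}$$

for large $K$. Different pairs are independent. The expected number of good pairs is $O(sp^{k-1})=O(K^{-\gamma})$, which tends to zero. Hence a good pair exists with probability at least

$$(1-C\varepsilon-o(1))\,|Q|\,\frac{\theta p^{k-1}}{(k-1)!}. \tag{B2}$$

Condition on the unmarked ghosts and choose a good pair. This fixes a site $y$ and an interval $J$ of length $\varepsilon$ during which $k$ ghost precursors sit at $y$. The marked ghosts are independent of this choice. Give them $m$ colors uniformly at random.

Let $\xi_j(t)$ count the marked monomers of color $j$ at $y$ that converted within the last $\varepsilon^2s/K\le1$ time units and have never left $Q_y(\varepsilon\sqrt s)\subset Q$. After time 1, marked conversions occur at a rate between $\varepsilon p/2$ and $\varepsilon p$ per site. By (R2), the mean of $\xi_j(t)$ on $J$ lies between $c_\varepsilon n$ and $n$.

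Set $Z=\int_J\prod_j\xi_j(t)\,dt$. Then $\mathbb EZ\ge c_\varepsilon n^m$. The expansion (A4) applies with no sum over sites. Each term contains a monomer kernel, so (R1) gives

$$\mathbb EZ^2\le(\mathbb EZ)^2+C\,\frac{\Lambda}{K}\,\mathbb EZ .$$

It follows that $\mathbb P(Z=0)\le C_\varepsilon\Lambda/(Kn^m)\to0$.

When $Z>0$, there are $k+m=i+1$ ghosts at $y$ at the same time, none of which has left $Q$. By (O), the expression (B2) is then also a lower bound on the probability that $Q$ contains an island at time $t_f$.

For point islands this probability, averaged over the center $x$, is at most $|Q|N$. Letting $K\to\infty$ and then $\varepsilon\to0$ gives a lower bound that matches Eq. (B1). ∎
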